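# A short proof of Kuhn's strong realization conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** If the mod $p$ cohomology of a space, or of a profinite space, lies in a finite stage of the Krull filtration of the category of unstable modules, then it is locally finite. We give a short proof of this theorem, valid at all primes and without finiteness hypotheses. It combines the Lannes–Morel mapping space theorem with one elementary observation: a functor from $\mathbb F_p$-vector spaces to pointed spaces that takes direct sums to wedges, up to cohomology, has trivial cohomology.

## 1. Introduction

Fix a prime $p$. Write $H^*$ for mod $p$ cohomology and $\tilde H^*$ for reduced cohomology. Let $\mathcal U$ be the category of unstable modules over the Steenrod algebra, and let $\mathcal U_0\subset \mathcal U_1\subset\cdots$ be its Krull filtration. The objects of $\mathcal U_0$ are the *locally finite* modules, those in which every element generates a finite submodule.

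**Theorem 1.** *Let $X$ be a space or a profinite space. If $H^*X\in\mathcal U_n$ for some $n$, then $H^*X$ is locally finite.*

For $p=2$ this is the main theorem of Dehon and Gaudens [DG, Théorèmes 1.2 and 1.3].

### Previous proofs

Kuhn [K1] conjectured Theorem 1 for spaces and proved special cases. At $p=2$, Schwartz proved it for finitely generated modules [S2], and then for modules whose nilpotent filtration has finitely generated layers [S3]. His method is an iterated use of the Eilenberg–Moore spectral sequence. Dehon and Gaudens [DG] removed the finiteness hypotheses by constructing that spectral sequence for profinite spaces. Kuhn [K2] shortened the argument of [S2] by using the Goodwillie tower of $\Sigma^\infty\Omega^nX$.

The simplest previous proof that I know is due to Gaudens and Schwartz [GS], and it covers all primes. It was reworked, and extended to a weaker growth hypothesis, by Nguyen, Gaudens, Powell and Schwartz [NGPS]. After Kuhn's reduction to $\mathcal U_1$, it has the following steps.

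1. The nilpotent filtration and the structure of reduced modules in $\mathcal U_1$ give a nonzero map $H^*X\to\Sigma^s\tilde H^*B\mathbb Z/p$.
2. The Bott–Samelson theorem and a computation with indecomposables bound the connectivity of all the spaces $\mathrm{map}_*((B\mathbb Z/p)^{\wedge k},\Omega\Sigma X)$.
3. The algebraic map is realized by a map $\Sigma^sB\mathbb Z/p\to\Omega\Sigma X$.
4. Obstruction theory along Milnor's filtration extends this map over $\Sigma^{s-1}K(\mathbb Z/p,2)$.
5. The extension contradicts the fact that $H^*K(\mathbb Z/p,2)$ is a reduced module.
6. To remove finiteness hypotheses, the argument is carried over to profinite spaces, using profinite homotopy groups and a profinite Hurewicz theorem.

### What is new

We keep Kuhn's reduction and replace all six steps by the following argument. If $H^*X\in\mathcal U_1$, then the functor
$$V\longmapsto \mathrm{map}(BV^*,X)/X$$
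takes direct sums to wedges, up to cohomology. Proposition 3 shows that any such functor has trivial cohomology. Its proof evaluates the functor on a simplicial vector space and applies one Steenrod operation. The case $V=\mathbb F_p$ then says that $H^*X\in\mathcal U_0$.

The proof uses no loop spaces, obstruction theory, nilpotent filtration or structure theory of $\mathcal U_1$. It is the same for all primes, and it treats profinite spaces directly. Beyond textbook material it needs only Theorems A and B below, both of which are also inputs to [DG] and [GS]. Section 5 shows that the same argument gives a general statement about polynomial functors.

The tools are classical. The quotient $\mathrm{map}(B\mathbb Z/p,X)/X$ and the induction on $n$ are Kuhn's [K1]. Evaluating a functor on a simplicial module goes back to Dold and Puppe [DP]. The map $a$ in Section 3 is the assembly map from the theory of $\Gamma$-spaces [Se, BF]. Proposition 3 is in the spirit of the non-existence of functorial Moore spaces (compare [Ca]). To my knowledge, its use for Kuhn's conjecture is new.

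## 2. Background

Let $\mathcal V$ be the category of finite-dimensional $\mathbb F_p$-vector spaces. For $W\in\mathcal V$, let $BW$ be the nerve of the group $W$. It is a degreewise finite simplicial set. Put $\bar H=\tilde H^*B\mathbb F_p$.

### The Krull filtration

Lannes' reduced functor $\bar T:\mathcal U\to\mathcal U$ is the left adjoint of $\bar H\otimes-$. Thus
$$\operatorname{Hom}_{\mathcal U}(\bar T^sM,L)\cong\operatorname{Hom}_{\mathcal U}(M,\bar H^{\otimes s}\otimes L).\tag{1}$$

**Theorem A** (Lannes–Schwartz for $n=0$, Schwartz in general; [S1, Theorem 6.2.4], [K3, Theorem 1.1]). *An unstable module $M$ lies in $\mathcal U_n$ if and only if $\bar T^{n+1}M=0$.*

This purely algebraic result serves only to restate Theorem 1 in terms of $\bar T$.

### Profinite spaces

A *profinite space* is a simplicial object in profinite sets [Mo]. Its cohomology is that of its complex of continuous $\mathbb F_p$-valued cochains. This is the filtered colimit of the cohomologies of its degreewise finite quotients. Hence it is an unstable module, and the Künneth and Cartan formulas hold.

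A simplicial set has the same cohomology as its profinite completion. It therefore suffices to prove Theorem 1 for profinite spaces.

Finite wedges, smash products and quotients by closed subobjects are formed degreewise. If $A\subset Y$ is a nonempty retract, then restriction of cochains is split surjective, and its kernel is the reduced cochain complex of $Y/A$. So
$$\tilde H^*(Y/A)=\ker(H^*Y\to H^*A).\tag{2}$$

We also need the usual realization lemma.

**Lemma 2.** *Let $Y\to Z$ be a map of bisimplicial pointed profinite sets. If $Y_{k,\bullet}\to Z_{k,\bullet}$ is a cohomology isomorphism for every $k$, then so is the induced map of diagonals.*

*Proof.* The continuous pointed functions $Y_{k,l}\to\mathbb F_p$ form a bicosimplicial vector space. By the Eilenberg–Zilber theorem [We, Theorem 8.5.1], its total complex naturally computes the reduced cohomology of the diagonal of $Y$. The same holds for $Z$. A map of first-quadrant double complexes that is a quasi-isomorphism on every column is a quasi-isomorphism on total complexes. ∎

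### Mapping spaces

For a profinite space $X$ and $W\in\mathcal V$, let $X^{BW}$ be the profinite space whose $k$-simplices are the simplicial maps $BW\times\Delta[k]\to X$, with the topology of pointwise convergence. It is a contravariant functor of $W$.

**Theorem B** (Lannes [La], in the profinite form due to Morel [Mo]). *Every profinite space admits a cohomology isomorphism to a fibrant profinite space. If $X$ is fibrant, then for all $W\in\mathcal V$ and $L\in\mathcal U$, the evaluation map $BW\times X^{BW}\to X$ induces a bijection*
$$\operatorname{Hom}_{\mathcal U}(H^*X^{BW},L)\cong\operatorname{Hom}_{\mathcal U}(H^*X,\,H^*BW\otimes L),\qquad g\mapsto(1\otimes g)\circ\mathrm{ev}^*.\tag{3}$$

This is usually written $T_WH^*X\cong H^*X^{BW}$. The bijection (3) is natural in $W$ and $L$, by naturality of evaluation. "Fibrant" refers to Morel's model structure, of which we use nothing else.

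## 3. Additive functors have trivial cohomology

For $v\in V\in\mathcal V$, let $\hat v:\mathbb F_p\to V$ be the linear map with $\hat v(1)=v$.

Call a functor $F$ from $\mathcal V$ to pointed profinite spaces *additive* if $F(0)$ is a point and, for every $V$ and every basis $v_1,\dots,v_r$ of $V$, the map
$$\big(F(\hat v_1),\dots,F(\hat v_r)\big):\ \bigvee_{i=1}^rF(\mathbb F_p)\longrightarrow F(V)\tag{4}$$
is a cohomology isomorphism.

**Proposition 3.** *If $F$ is additive, then $\tilde H^*F(V)=0$ for all $V$.*

*Proof.* Put $C=F(\mathbb F_p)$. By (4), it suffices to show that $\tilde H^*C=0$. Suppose otherwise. Let $x\in\tilde H^dC$ be a nonzero class of least degree, and choose an even integer $q>d$.

**An Eilenberg–Mac Lane space.** Let $S=\Delta[q]/\partial\Delta[q]$. Let $K=\mathbb F_p[S]/\mathbb F_p[*]$ be the reduced free simplicial vector space on $S$, and let $j:S\to K$ be the inclusion. Each $K_k$ lies in $\mathcal V$, and the elements of $S_k$ other than the base point form a basis of it.

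The simplicial set $K$ is the standard model of $K(\mathbb F_p,q)$. Thus $\tilde H^iK=0$ for $i<q$, and $H^qK$ is spanned by the fundamental class $\iota$, whose restriction $\sigma=j^*\iota$ generates $H^qS$. Moreover $\iota^p\ne0$, because $\iota$ pulls back along a suitable map to the class $c^{q/2}$ in $H^*\mathbb{CP}^\infty=\mathbb F_p[c]$.

**The assembly map.** Regard $V\in\mathcal V$ as a finite set pointed at $0$, and define
$$V\wedge C\longrightarrow F(V),\qquad v\wedge z\longmapsto F(\hat v)(z).$$
This is well defined because $F(\hat 0)$ factors through the point $F(0)$. It is natural in $V$ because $f\circ\hat v=\widehat{f(v)}$ for every linear map $f$. Taking $V=K_k$ gives maps of profinite spaces
$$S_k\wedge C\longrightarrow K_k\wedge C\longrightarrow F(K_k),$$
compatible with the simplicial operators in $k$. For each $k$ the composite is an instance of (4), so it is a cohomology isomorphism.

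Now take diagonals, and let $D$ be the profinite space with $D_k=F(K_k)_k$. We obtain maps
$$S\wedge C\xrightarrow{\ j\wedge 1\ }K\wedge C\xrightarrow{\ a\ }D.$$
By Lemma 2, their composite $b$ is a cohomology isomorphism.

**One Steenrod operation.** Let $y\in\tilde H^{q+d}D$ be the class with $b^*y=\sigma\otimes x$. By the Künneth formula and the minimality of $d$, we have $\tilde H^{q+d}(K\wedge C)=\iota\otimes\tilde H^dC$. Restricting along $j\wedge1$ shows that
$$a^*y=\iota\otimes x.$$

Let $\theta=Sq^q$ if $p=2$, and $\theta=P^{q/2}$ if $p$ is odd. Then $\theta\iota=\iota^p$, while $\theta x=0$ by instability, since $q>d$. Hence $b^*\theta y=\sigma\otimes\theta x=0$. As $b^*$ is injective, $\theta y=0$, and so
$$\theta(\iota\otimes x)=a^*\theta y=0.$$
But by the Cartan formula, the component of $\theta(\iota\otimes x)$ in $H^{pq}K\otimes\tilde H^dC$ is $\iota^p\otimes x$, which is nonzero. This is a contradiction. ∎

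## 4. Proof of Theorem 1

By Theorem A, we must show that every profinite space $X$ satisfies
$$\bar T^{n+1}H^*X=0\ \Longrightarrow\ \bar TH^*X=0.$$
We use induction on $n$. The case $n=0$ is trivial. Let $n\ge1$, put $M=H^*X$, and suppose that $\bar T^{n+1}M=0$. We may assume that $X$ is nonempty and, by Theorem B, fibrant.

**The functor.** For $W\in\mathcal V$, the maps $0\to W\to0$ exhibit the space of constant maps $X=X^{B0}$ as a retract of $X^{BW}$, naturally in $W$. Writing $V^*$ for the dual of $V$, define
$$F(V)=X^{BV^*}/X.$$
This is a covariant functor from $\mathcal V$ to pointed profinite spaces, and $F(0)$ is a point.

The zero endomorphism of $V^*$ induces idempotents on $H^*X^{BV^*}$ and on $H^*BV^*$. The kernel of the first is $\tilde H^*F(V)$, by (2). The kernel of the second is $\tilde H^*BV^*$. By naturality, (3) restricts to a bijection of the corresponding summands,
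$$\operatorname{Hom}_{\mathcal U}(\tilde H^*F(V),L)\cong\operatorname{Hom}_{\mathcal U}(M,\,\tilde H^*BV^*\otimes L),\tag{5}$$
which is natural in $V$ and $L$. In particular, $\tilde H^*F(\mathbb F_p)\cong\bar TM$.

**Kuhn's reduction.** The profinite space $C=F(\mathbb F_p)$ has cohomology $\mathbb F_p\oplus\bar TM$. We have $\bar T\mathbb F_p=0$ by (1), since $\bar H\otimes L$ vanishes in degree $0$. Hence $\bar T^nH^*C\cong\bar T^{n+1}M=0$. The inductive hypothesis, applied to $C$, gives $\bar TH^*C=0$, that is,
$$\bar T^2M=0.$$

**$F$ is additive.** A basis $v_1,\dots,v_r$ of $V$ identifies $BV^*$ with $(B\mathbb F_p)^r$, and the $i$-th projection $\mathrm{pr}_i$ is induced by the dual of $\hat v_i$. Apply $\operatorname{Hom}_{\mathcal U}(\tilde H^*(-),L)$ to the map (4). By (5), the result is the map
$$\operatorname{Hom}_{\mathcal U}(M,\ \bar H^{\oplus r}\otimes L)\longrightarrow\operatorname{Hom}_{\mathcal U}(M,\ \tilde H^*BV^*\otimes L)\tag{6}$$
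induced by $(\mathrm{pr}_1^*,\dots,\mathrm{pr}_r^*):\bar H^{\oplus r}\to\tilde H^*BV^*$.

By the Künneth formula, this last map is the inclusion of a direct summand in $\mathcal U$, with complement a finite sum of modules $\bar H^{\otimes s}$ with $s\ge2$. For such $s$, (1) gives
$$\operatorname{Hom}_{\mathcal U}(M,\bar H^{\otimes s}\otimes L)\cong\operatorname{Hom}_{\mathcal U}(\bar T^sM,L)=0.$$
So (6) is bijective for every $L$. By Yoneda's lemma, (4) is a cohomology isomorphism.

Thus $F$ is additive, and Proposition 3 gives $\bar TM\cong\tilde H^*F(\mathbb F_p)=0$. ∎

## 5. A complement on polynomial functors

This section is not needed for Theorem 1. It shows that the phenomenon is not special to mapping spaces, and it uses neither Theorem A nor Theorem B.

For a contravariant functor $h$ from $\mathcal V$ to graded vector spaces, define
$$(\delta h)(V)=\ker\big(h(V\oplus\mathbb F_p)\to h(V)\big).$$
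The restriction map here is split surjective. So $\delta h=0$ if and only if $h$ is *constant*, meaning that $h(V)\to h(0)$ is an isomorphism for all $V$. Call $h$ *polynomial* if $\delta^{n+1}h=0$ for some $n$.

**Theorem 4.** *Let $\Phi$ be a functor from $\mathcal V$ to simplicial sets or to profinite spaces. If $V\mapsto H^*\Phi(V)$ is polynomial, then it is constant.*

*Proof.* After profinite completion, if necessary, and addition of a disjoint base point, it suffices to treat $h=\tilde H^*\Phi$ for functors $\Phi$ to pointed profinite spaces. We show by induction on $n$ that $\delta^{n+1}h=0$ implies $\delta h=0$. The case $n=0$ is trivial.

Let $n\ge1$. By (2), the functor $V\mapsto\Phi(V\oplus\mathbb F_p)/\Phi(V)$ has reduced cohomology $\delta h$. By the inductive hypothesis, $\delta h$ is constant.

Put $F(V)=\Phi(V)/\Phi(0)$, so that $\tilde H^*F(V)=\ker(h(V)\to h(0))$. Consider the restriction map
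$$\tilde H^*F(V\oplus\mathbb F_p)\longrightarrow\tilde H^*F(V)\oplus\tilde H^*F(\mathbb F_p).$$
Its first component is surjective with kernel $(\delta h)(V)$. Its second component maps this kernel isomorphically onto $(\delta h)(0)=\tilde H^*F(\mathbb F_p)$. So the restriction map is an isomorphism, and induction on $\dim V$ shows that $F$ is additive. By Proposition 3, $\tilde H^*F=0$, which says that $h$ is constant. ∎

The bound $n$ must be uniform in the cohomological degree. For $\Phi(V)=BV$, each $H^i\Phi$ is polynomial, but $H^*\Phi$ is not constant.
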